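\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Complete suppression of two-body loss into many output channels
via the Fano effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed-channel bound state can cancel the inelastic scattering of two
ultracold atoms. Jie, Zhang and Zhang (Phys. Rev. A \textbf{93}, 022705
(2016)) proved that the cancellation is complete if there is one output
channel (OC) and the closed channel is replaced by one isolated level.
In this paper we treat any number $N$ of OCs and work with the full
coupled-channel equations. For generic real potentials, fewer than $N$
tunable closed channels cannot remove the loss. We prove that $N$ of them
remove it \emph{exactly} in two regimes. For narrow resonances we give
the required level energies in closed form, with a controlled error. For
arbitrarily strong couplings, $m+1$ bare levels per closed channel divide
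the space of thresholds into $m^{N}$ cells, and generically all but
$O(m^{N-1})$ of these contain a zero of the total loss. A counterexample
shows that an additional hypothesis is needed even for $N=1$. At a
threshold zero with finite scattering length the thermal loss rate is
$O(T^{2})$. With $N+1$ closed channels, and generically with no fewer,
the scattering length can be prescribed while the loss stays zero.
\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in an excited internal state leave the trap when a
collision transfers them to a lower state. This loss limits experiments
on spinor gases, metastable two-electron atoms and spin mixtures of
magnetic atoms. Often several lower states are accessible, so that one
incident channel (IC) feeds several output channels (OCs).

A bound state in a closed channel offers a second path to each OC, and
the two paths can interfere destructively \cite{fano}. Hutson, Beyene and
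Gonz\'alez-Mart\'inez showed that this strongly reduces ultracold
inelastic cross sections if one OC dominates \cite{hutson}. For exactly
one OC and real potentials, Jie, Zhang and Zhang proved that the
inelastic amplitude has a zero as a function of the bound-state energy,
whatever the IC--OC coupling \cite{jie}. They also showed that a second
bound state makes the scattering length tunable at this zero. Their proof
replaces each closed channel by one isolated level. Since then, Fano loss
minima have been observed in erbium \cite{er} and in periodically driven
gases \cite{floquet}. Two coupled molecular states have been used to
produce a bound state in the continuum \cite{fw,bic} and a dark-state
window inside a lossy resonance \cite{mwit}.

With several OCs, a single level in general leaves a background that does
not interfere \cite{fc,hutson}. Alhulaymi \emph{et al.} recently found
that decoupling one port of a lossless reciprocal scatterer from $N$
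others imposes $N$ real conditions \cite{stone}. They conjectured that
such a count gives the minimal number of tuning parameters, and supported
this by simulations. Chesnel and Pagneux had asked a similar question for
waveguides \cite{cp}. However, counting conditions does not show that
they have a real solution. We know of no existence proof for the
collision problem with $N>1$.

In this paper we give such a proof for every $N$, without the
isolated-level approximation. Our results are arranged as follows.

In Sec.~II we first find the $N$ level energies that remove the loss in
the model of Ref.~\cite{jie} with $N$ OCs. We prove that for narrow
resonances this zero survives in the full equations. We then prove the
existence of exact zeros for couplings of any strength, provided the
closed channels hold enough levels, and show that generically $N-1$
closed channels do not suffice. An example shows that the unconditional
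statement of Ref.~\cite{jie} does not extend to the full equations.

In Sec.~III we apply these results to van der Waals interactions and
bound the loss that remains at nonzero temperature. In Sec.~IV we show
that one more closed channel gives control of the scattering length.

Our method is to choose a wave without OC components first, and to find
the parameters that support it afterwards. This reversal is known in
antenna theory, where it is used to resonate a prescribed real current
with reactive loads \cite{hm}. The separation of slowly varying
short-range quantities from rapidly varying closed-channel phases comes
from quantum defect theory \cite{seaton}. Long side branches play a
similar role in single-mode waveguides \cite{cnp}.

\section{Fano effect in a system with many output channels}

We consider $n=1+N+M$ channels: the $s$-wave IC $\alpha$, the OCs
$\beta=\beta_{1},\dots,\beta_{N}$, and the closed channels $i=1,\dots,M$.
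A channel is an internal state together with a partial wave, so
anisotropic interactions are allowed. With $\hbar$ and the atomic mass
set to one, the radial wave function at energy $E$ obeys
\begin{equation}
-u_{j}''+\sum_{l}V_{jl}(r)u_{l}+(E_{j}-E)u_{j}=0,\qquad u_{j}(r_{0})=0.
\label{cc}
\end{equation}
Here $E_{j}$ is the threshold of channel $j$, with $E>E_{\beta}$ and
$E\geq E_{\alpha}$. In open channels we write $k_{j}=\sqrt{E-E_{j}}$.
Centrifugal terms are included in $V_{jj}$, and if they are present we
take a hard core $r_{0}>0$.

The matrix $V$ is real, symmetric, bounded and piecewise continuous. The
diagonal elements tend to zero at infinity and are integrable in the open
channels. If $E=E_{\alpha}$ we also require
$\int r^{2}|V_{\alpha\alpha}|dr<\infty$. The couplings may have any
strength, but decay like the exchange interaction:
\begin{equation}
V_{jl}(r)=O(e^{-\mu r}),\qquad j\neq l.\label{decay}
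\end{equation}
The control parameters are the closed-channel thresholds,
\begin{equation}
t_{i}=E_{i}-E,\qquad0<t_{i}\leq t_{*}<\mu^{2}/9.
\end{equation}
For couplings of finite range, $t_{*}$ is arbitrary.

We call $t=(t_{1},\dots,t_{M})$ \emph{lossless} if Eq.~(\ref{cc}) has a
real solution whose OC and closed components tend to zero at infinity,
while $u_{\alpha}$ does not. For $E>E_{\alpha}$ this is equivalent to
$f_{\beta}=0$ for all the inelastic amplitudes. Indeed, such a solution
is a multiple of the scattering state. Conversely, if all $f_{\beta}$
vanish, the real or imaginary part of the scattering state is such a
solution. For $E=E_{\alpha}$ a lossless solution behaves as
\begin{equation}
u_{\alpha}\simeq\nu_{1}r+\nu_{2},\label{nu}
\end{equation}
and the scattering length $a=-\nu_{2}/\nu_{1}$ is real or infinite.

Below we first find lossless points for isolated levels. We then write
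the exact condition as a linear system, and solve it by a sign argument.

\subsection{Isolated levels}

Let closed channel $i$ be represented by one real normalized bound state
$\phi_{i}$, with binding energy $b_{i}$ and energy
$\epsilon_{i}=E_{i}-b_{i}$. Let $h$ be the Hamiltonian of the open
channels. We assume that $(E-h)u=0$ has no nonzero solution without an
incoming wave. At threshold, an incoming wave in $\alpha$ means a term
proportional to $r$. Then the outgoing Green's operator
$G=(E+i0^{+}-h)^{-1}$ exists, and $h$ has a unique scattering state
\begin{equation}
\psi_{l}\simeq\delta_{l\alpha}\frac{\sin k_{\alpha}r}{k_{\alpha}}
+f_{l}^{0}e^{ik_{l}r}.
\end{equation}
Let $w_{i}$ be the open-channel vector with components $V_{li}\phi_{i}$.
We put $U_{ii'}=\langle\phi_{i}|V_{ii'}|\phi_{i'}\rangle$ for $i\neq i'$
and $U_{ii}=0$. The open-channel wave $\Gamma$ and the level amplitudes
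$x_{i}$ satisfy
\begin{align}
(E-h)\Gamma & =\sum_{i}x_{i}w_{i},\label{open}\\
(E-\epsilon_{i})x_{i} & =\langle w_{i}|\Gamma\rangle+(Ux)_{i}.\label{level}
\end{align}
If ${\cal G}_{li}$ is the amplitude of $e^{ik_{l}r}$ in $Gw_{i}$,
Eq.~(\ref{open}) gives
\begin{equation}
\Gamma=\psi+\sum_{i}x_{i}Gw_{i},\qquad
f_{l}=f_{l}^{0}+\sum_{i}{\cal G}_{li}x_{i}.\label{amp}
\end{equation}
The amplitudes are thus linear in $x$. We denote the OC rows of
${\cal G}$ and $f^{0}$ by the subscript ``out''.

\textbf{Theorem 1}: Let $M=N$, let ${\cal G}_{\rm out}$ be invertible,
and let all components of $x=-{\cal G}_{\rm out}^{-1}f_{\rm out}^{0}$ be
nonzero.

(a) In the model (\ref{open}), (\ref{level}), all $f_{\beta}$ vanish for
exactly one set of level energies. These energies are real and equal to
\begin{equation}
\epsilon_{i}=E-\frac{\langle w_{i}|\psi\rangle
+\sum_{i'}\left[\langle w_{i}|G|w_{i'}\rangle+U_{ii'}\right]x_{i'}}{x_{i}}.
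\label{eps}
\end{equation}

(b) Let $b_{i}<t_{*}$. Multiply the open--closed couplings by
$\lambda\neq0$ and the closed--closed couplings by $\lambda'$. For small
$\lambda$ and $\lambda'$ the full equation (\ref{cc}) has a lossless
point. Its level energies agree with Eq.~(\ref{eps}), evaluated for the
scaled couplings, up to $O((\lambda^{2}+|\lambda'|)^{2})$.

\textit{Proof}: The condition $f_{\rm out}=0$ fixes $x$ by
Eq.~(\ref{amp}), and Eq.~(\ref{level}) is then equivalent to
Eq.~(\ref{eps}). It remains to show that $\epsilon_{i}$ is real. Since
$V$ is real, $\Gamma^{*}$ solves Eq.~(\ref{open}) with $x^{*}$ in place
of $x$. Like $\Gamma$, it has no waves in the OCs. Choose $\sigma$ so
that $\Gamma^{*}-\sigma\Gamma$ has no incoming wave in $\alpha$. Then
\begin{equation}
\Gamma^{*}-\sigma\Gamma=\sum_{i}(x_{i}^{*}-\sigma x_{i})Gw_{i}.\label{tr}
\end{equation}
The OC amplitudes of this equation give
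${\cal G}_{\rm out}(x^{*}-\sigma x)=0$. Hence $x^{*}=\sigma x$ and
$\Gamma^{*}=\sigma\Gamma$, so that
$[\langle w_{i}|\Gamma\rangle+(Ux)_{i}]/x_{i}$ equals its complex
conjugate. Part (b) is proved in Appendix B. $\square$

The condition on ${\cal G}_{\rm out}$ says that the levels decay into
linearly independent combinations of the OCs. If some $x_{i}$ vanishes,
that level can be left out of the model. For $N=1$, Eq.~(\ref{eps}) is
the condition of Ref.~\cite{jie}. For $E>E_{\alpha}$, part (a) needs only
integrable couplings, so it also covers dipolar couplings in any finite
partial-wave basis.

\subsection{Exact condition for zero loss}

We now keep all the bound and continuum states of the closed channels.
Let $\xi_{j}$ and $\zeta_{j}$ solve the uncoupled equation of channel
$j$, with $(\xi_{j},\xi_{j}')=(1,0)$ and $(\zeta_{j},\zeta_{j}')=(0,1)$
at $r_{0}$. A solution of Eq.~(\ref{cc}) is fixed by its initial slope
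$c=u'(r_{0})\in\mathbb{R}^{n}$. In Appendix A we show that
\begin{equation}
u_{j}\simeq p_{j}\xi_{j}+q_{j}\zeta_{j}\label{asy}
\end{equation}
at large $r$, with an exponentially small error. Here
\begin{equation}
p_{j}=-\int_{r_{0}}^{\infty}\zeta_{j}J_{j}\,dr,\qquad
q_{j}=c_{j}+\int_{r_{0}}^{\infty}\xi_{j}J_{j}\,dr,\qquad
J_{j}=\sum_{l\neq j}V_{jl}u_{l}.\label{pq}
\end{equation}
These coefficients are linear in $c$ and analytic in $t$ on an open cube
containing $[0,t_{*}]^{M}$. We define a $2N\times n$ matrix $A(t)$ and a
$2\times n$ matrix $B(t)$ by
\begin{equation}
Ac=(p_{\beta_{1}},q_{\beta_{1}},\dots,p_{\beta_{N}},q_{\beta_{N}}),\qquad
Bc=(p_{\alpha},q_{\alpha}).
\end{equation}

The decaying solution of the uncoupled closed channel $i$ can be written
as $\chi_{i}=\xi_{i}\sin\theta_{i}+\zeta_{i}\cos\theta_{i}$. The phase
$\theta_{i}(t_{i})$ is analytic for $t_{i}>0$ and satisfies (Appendix A)
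\begin{equation}
\theta_{i}'=\int_{r_{0}}^{\infty}\chi_{i}^{2}\,dr>0.\label{theta}
\end{equation}
We have $\sin\theta_{i}=0$ exactly when $t_{i}$ is the binding energy of
a bare level of that channel. Thus $\theta_{i}$ grows by $\pi$ from one
level to the next. By Eq.~(\ref{asy}), $u_{i}$ decays if and only if
\begin{equation}
(Fc)_{i}\equiv p_{i}\cos\theta_{i}-q_{i}\sin\theta_{i}\label{F}
\end{equation}
vanishes. Therefore $t$ is lossless if and only if some real $c$
satisfies
\begin{equation}
A(t)c=0,\qquad F(t)c=0,\qquad B(t)c\neq0.\label{cond}
\end{equation}

\subsection{Suppression at arbitrary coupling strength}

By a \emph{cell} we mean a closed box in which each $t_{i}$ runs between
the binding energies of two consecutive bare levels of channel $i$.

\textbf{Criterion}: Let $c(t)$ be continuous on a cell, with $Ac=0$ and
$Bc\neq0$ throughout. Suppose that none of the closed-channel
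coefficients $p_{i}$ of $c(t)$ takes both signs on the cell. Then the
cell contains a lossless point.

\textit{Proof}: On the two faces normal to the $t_{i}$ axis,
$\sin\theta_{i}=0$, while $\cos\theta_{i}$ is $+1$ on one and $-1$ on the
other. By Eq.~(\ref{F}), $(Fc)_{i}\geq0$ on one of these faces and
$(Fc)_{i}\leq0$ on the other. The Poincar\'e--Miranda theorem
\cite{miranda} states that $M$ continuous functions with this property on
an $M$-dimensional box have a common zero. At that zero
Eq.~(\ref{cond}) holds. $\square$

For $M=N$ the matrix $A$ has $2N$ rows and $2N+1$ columns. Its signed
maximal minors therefore always form a solution $c(t)$ of $Ac=0$, and
each $p_{i}$ becomes a determinant of order $2N+1$. The criterion
restricts the signs of these determinants, but not the size of any
coupling.

We next show that the sign condition holds automatically in most cells.
Define
\begin{equation}
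\rho=\max_{t}\,{\rm rank}\begin{pmatrix}A(t)\\ B(t)\end{pmatrix}
-\max_{t}\,{\rm rank}\,A(t)\in\{0,1,2\}.\label{rho}
\end{equation}
Suppose that each closed channel has at least $m+1$ levels with binding
energies in $(0,t_{*}]$. Any choice of $m+1$ consecutive ones in each
channel defines $m^{M}$ cells.

\textbf{Theorem 2}: There is a constant $C$, depending only on $t_{*}$
and on the coefficients (\ref{pq}) as functions of $t$ and $c$, with the
following properties.

(a) If $\rho\geq1$, all but at most $Cm^{M-1}$ of the $m^{M}$ cells
contain a lossless point.

(b) If $\rho=0$, at most $Cm^{M-1}$ cells contain one.

\textit{Proof}: The lemma in Appendix C shows that an analytic function
which is not identically zero has zeros in $O(m^{M-1})$ cells, with a
constant independent of the positions of the levels.

The maximal ranks in Eq.~(\ref{rho}) are the ranks over the field of
quotients of real-analytic functions of $t$. Over this field, the
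restriction of $B$ to $\ker A$ thus has rank $\rho$. If $\rho\geq1$ we
clear denominators and obtain an analytic $c(t)$ with $Ac\equiv0$ and
$Bc\not\equiv0$. We discard the cells that contain a zero of $|Bc|^{2}$,
or a zero of a $p_{i}$ that is not identically zero. Only $O(m^{M-1})$
cells are discarded, and the criterion applies to all the others.

Now let $\rho=0$. Wherever $A(t)$ has its maximal rank, appending $B(t)$
does not raise the rank, so $Ac=0$ implies $Bc=0$. All lossless points
therefore lie in the zero set of one minor of $A$ that is not identically
zero. $\square$

For $\rho\geq1$, exact suppression is thus guaranteed as soon as $m>C$.
If the closed channels have infinitely many levels accumulating at
threshold, there are infinitely many lossless points. If the couplings
vanish beyond a radius $R$, the integrals (\ref{pq}) end at $R$. Then
$\rho$ and $C$ do not depend on the potentials beyond $R$, and the
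conclusion holds for \emph{any} tails that supply enough levels.

It remains to determine $\rho$. Fix $r_{1}>r_{0}$, and add to $V$ a
continuous real symmetric matrix $\delta V$ on $[r_{0},r_{1}]$. We call a
property \emph{generic} if, for every $V$, it holds for a residual set of
$\delta V$ in the supremum norm. A residual set contains a countable
intersection of open dense sets, and is dense. In Appendix D we prove the
following.

\textbf{Theorem 3}: For generic potentials:

(a) If $M<N$, there is no lossless point.

(b) If $M=N$, then $\rho\geq1$, and there are at most countably many
lossless solutions up to normalization.

(c) If $M=N+1$, then $\rho=2$.

(d) If $M\leq N+1$, there is no bound state at energy $E$ for any $t$.

\noindent The statements about $\rho$ hold on an open dense set.

Theorems 2 and 3 together show that, generically and given enough levels,
the minimal number of tunable closed channels is exactly $N$.

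The same proofs give two extensions. First, there may be further closed
channels with fixed $t_{i}\in(0,t_{*}]$. Each adds one component to $c$
and one row (\ref{F}) to $A$, which leaves the counts unchanged. Second,
one may allow any superposition of $L\leq N$ incident channels. Then
$n=L+N+M$, the matrix $B$ has $2L$ rows, and the minimal number is
$M=N-L+1$. This is the count predicted for perfect reflection in
Ref.~\cite{stone}.

\subsection{An illustration and a counterexample}

We solve two $\delta$-shell models directly. In both, $r_{0}=0$,
$E=E_{\alpha}$, and the open channels are free $s$ waves.

The first has $N=M=2$ and couplings $W_{jl}\delta(r-1)$. Closed channel
$i$ is a box $0<r<2$ of adjustable depth, with local wave number $K_{i}$.
Up to symmetry, the nonzero couplings are
\begin{equation}
W_{\beta_{1}\alpha}=W_{\beta_{1}1}=W_{\beta_{2}2}=W_{\alpha1}
=W_{\alpha2}=\gamma,\qquad W_{\beta_{2}\alpha}=2\gamma.\label{model}
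\end{equation}
We take $u_{\beta}\equiv0$ and $u_{\alpha}(1)=1$, and let $u_{i}$ be
symmetric about $r=1$ with $u_{i}(1)=x_{i}$. The jump conditions in the
OCs give $x=(-1,-2)$. Those in the closed channels give
\begin{equation}
K_{i}\cot K_{i}=-\frac{\gamma}{2x_{i}}.\label{cot}
\end{equation}
For any $\gamma$ this has a root between every two consecutive positive
multiples of $\pi$. At these depths both inelastic amplitudes vanish.

The second model has $N=M=1$ and no lossless point. The closed channel is
a square well of depth $D$ and radius $R$, and
\begin{equation}
V_{\alpha1}=\gamma\delta(r-r_{a}),\qquad
V_{\beta1}=\gamma\delta(r-r_{b}),\qquad
V_{\alpha\beta}=\gamma'\delta(r-r_{b}).
\end{equation}
We choose $\gamma\neq0$, $r_{a}<\min(R,\pi/\sqrt{D})$, $r_{b}>R$ and
$\sin k_{\beta}r_{b}\neq0$. A lossless solution has $u_{\beta}(r_{b})=0$,
and hence $u_{\beta}\equiv0$. Let $\chi$ be the uncoupled closed-channel
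solution equal to $e^{-\sqrt{t}r}$ for $r>R$. Up to a factor, the
equations for channels $\alpha$ and $1$ give
\begin{equation}
u_{1}=-\gamma r_{a}\zeta_{1}(r_{<})\chi(r_{>}),\qquad
u_{\alpha}=\chi(0)r+\gamma u_{1}(r_{a})\max(r-r_{a},0),
\end{equation}
where $r_{<}$ and $r_{>}$ are the smaller and larger of $r$ and $r_{a}$.
The equation for channel $\beta$ requires
\begin{equation}
-\gamma^{2}r_{a}\zeta_{1}(r_{a})\chi(r_{b})+\gamma'u_{\alpha}(r_{b})=0.
\label{no}
\end{equation}
The first term is negative for all $t\geq0$, because
$\zeta_{1}(r_{a})>0$. For large $t$ we have $\chi(0)>0$ and
$\zeta_{1}(r_{a})\chi(r_{a})/\chi(0)\rightarrow0$. Thus
$u_{\alpha}(r_{b})>0$ outside a compact interval of $t$ that does not
depend on $\gamma'$. For small negative $\gamma'$ the left side of
Eq.~(\ref{no}) is then negative for every $t>0$.

The loss never vanishes in this model, although $R$ can be chosen to give
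any number of levels. Hence the result of Ref.~\cite{jie} needs a further
hypothesis outside the isolated-level approximation. In Theorem 1 this is
the narrowness of the resonances at fixed IC--OC coupling. In Theorem 2
it is a number of levels that exceeds a constant set by the coupling
region.

\section{Suppression of collisional loss in ultracold gases}

We now set $E=E_{\alpha}$. Consider couplings that vanish beyond $R$, and
diagonal potentials equal to $-C_{6}/r^{6}$ plus centrifugal terms for
$r>R$. Keep the potentials inside $R$ fixed, with $\rho\geq1$. Then
\emph{for any $t_{*}>0$ the loss can be removed exactly whenever $C_{6}$
is sufficiently large}.

By Theorem 2 it suffices to show that the number of levels in $(0,t_{*}]$
tends to infinity with $C_{6}$. Insert a hard wall at
$r=\varepsilon C_{6}^{1/4}>R$. This is a rank-one change of the
resolvent, so it changes the number of levels in an interval by at most
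one. By scaling, the number of levels outside the wall depends only on
$\varepsilon$. It diverges as $\varepsilon\rightarrow0$, because the
zero-energy solutions in a $-1/r^{6}$ potential have infinitely many
nodes near the origin. The binding energies of these levels are at most
$\varepsilon^{-6}C_{6}^{-1/2}$, which is below $t_{*}$ for large $C_{6}$.
This proves the statement.

A gas contains a range of collision energies, while the zero occurs at
one of them. Suppose that the thresholds are fixed at a lossless point
for $E=E_{\alpha}$, and that no bound state lies at this energy, as in
Theorem 3(d). In Appendix E we prove that at $E=E_{\alpha}+k^{2}$ the
loss rate coefficient of the IC obeys
\begin{equation}
{\cal K}(k)\propto\frac{1}{k}\sum_{\beta}|S_{\beta\alpha}|^{2}=
\begin{cases}
O(k^{4}), & a\text{ finite},\\
O(k^{2}), & a=\infty,
\end{cases}\label{rate}
\end{equation}
where $S$ is the scattering matrix. Unitarity bounds ${\cal K}$ by a
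constant times $1/k$ at all energies. The thermal average at temperature
$T$ is therefore $O(T^{2})$ for finite $a$, and $O(T)$ for $a=\infty$.
For comparison, the Wigner law gives a constant rate when the threshold
amplitudes are nonzero.

In an experiment, a magnetic field supplies one control parameter. Others
could come from microwave dressing \cite{mw} or multi-frequency
modulation \cite{floquet,mwit}. Any open channels created by these fields
must be counted in $N$. Such fields also change the couplings. The
criterion of Sec.~II\,C allows this, since it only needs the coefficients
(\ref{pq}) to be continuous in $t$. For given atoms $C_{6}$ is fixed, and
the criterion is then the practical test. It needs two levels per closed
channel and no estimate of $C$.

\section{Control of the scattering length at zero loss}

With $N$ closed channels, Theorem 3(b) shows that generically only
countably many scattering lengths are available without loss. We now show
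that one more closed channel removes this restriction.

\textbf{Theorem 4}: Let $M=N+1$ and $E=E_{\alpha}$.

(a) In the isolated-level model, let the $(N+1)\times(N+1)$ matrix
${\cal G}$ be invertible. For real $a$ put
\begin{equation}
x={\cal G}^{-1}(f-f^{0}),\qquad f=(-a,0,\dots,0).\label{xa}
\end{equation}
If all $x_{i}\neq0$, Eq.~(\ref{eps}) gives real level energies at which
the loss is zero and the scattering length is $a$. This solution persists
in the full equations, with the same $a$, as in Theorem 1(b).

(b) In the full equations, let $\rho=2$, which is the generic case. For
every $a\in\mathbb{R}\cup\{\infty\}$, all but at most $Cm^{N}$ of the
$m^{N+1}$ cells contain a lossless point with scattering length $a$. The
constant $C$ depends on the same data as in Theorem 2, and not on $a$.

\textit{Proof}: (a) By Eq.~(\ref{amp}), $\Gamma_{\alpha}\simeq r-a$ and
$\Gamma$ has no OC waves. Hence $\Gamma^{*}-\Gamma$ tends to zero in all
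open channels. Equation (\ref{tr}) with $\sigma=1$ gives
${\cal G}(x^{*}-x)=0$. So $x$, $\Gamma$ and $\epsilon_{i}$ are real.
Persistence is proved in Appendix B.

(b) Over the field used in Theorem 2, $B$ maps $\ker A$ onto the whole
two-dimensional space. Clearing denominators, we obtain an analytic
$\Delta(t)\not\equiv0$ and an analytic $c(t;e)$, linear in
$e\in\mathbb{R}^{2}$, such that
\begin{equation}
Ac(t;e)=0,\qquad Bc(t;e)=\Delta(t)e.
\end{equation}
By Eqs.~(\ref{nu}) and (\ref{asy}), each $a\in\mathbb{R}\cup\{\infty\}$
corresponds to a unit vector $e$ that does not depend on $t$. We discard
the cells that contain a zero of $\Delta$, or of a $p_{i}(t;e)$ that is
not identically zero in $t$. The lemma in Appendix C bounds their number
uniformly in $e$, and the criterion applies to the others. $\square$

Since $x$ in Eq.~(\ref{xa}) is linear in $a$, each $\epsilon_{i}$ is a
ratio of two linear functions of $a$. Because $C$ is independent of $a$,
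part (b) shows that a single system with $m>C$ realizes all scattering
lengths without loss.

As an example, add a third box to the model (\ref{model}), with
$W_{\alpha3}=W_{\beta_{1}3}=-W_{\beta_{2}3}=\gamma\neq0$. The OC
conditions now have the solutions $x=(-1-s,s-2,s)$ with $s$ real. The
depths follow from Eq.~(\ref{cot}), where $x_{i}=0$ means that $K_{i}$ is
a positive multiple of $\pi$. The jump condition in the IC gives
\begin{equation}
a=\frac{\gamma(s-3)}{1+\gamma(s-3)}.
\end{equation}
This takes every value as $s$ runs over $\mathbb{R}\cup\{\infty\}$.

\section{Summary}

We have extended exact Fano suppression from one OC to any number $N$,
and from isolated levels to the full coupled-channel equations.
Generically, removing the loss requires $N$ tunable closed channels, and
prescribing the scattering length as well requires $N+1$. These numbers
suffice for narrow resonances with independent decay amplitudes. They
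also suffice for generic couplings of any strength if the closed channels
hold enough levels. At finite scattering length the remaining thermal
loss rate is $O(T^{2})$.

All our results assume finitely many channels, and those for the full
equations assume exponentially decaying couplings. Dipolar relaxation is
covered only by Theorem 1(a), in a truncated basis. The constant $C$ is
not explicit, and we have not evaluated the criterion for a particular
atomic species.

\appendix

\section{Proof of Eqs.~(\ref{asy}), (\ref{pq}) and (\ref{theta})}

Choose $\sqrt{t_{*}}<\kappa_{0}<\kappa<\mu/3$, and allow complex $t$ with
$|t_{i}|<\kappa_{0}^{2}$. Put $d_{j}=k_{j}$ in open channels with
$k_{j}>0$, and $d_{j}=\kappa_{0}$ otherwise. The vector $y$ with
components $(d_{j}u_{j},u_{j}')$ satisfies $y'=[L_{0}+L_{1}(r)]y$, where
$L_{1}\rightarrow0$ at infinity. The matrix $L_{0}$ consists of
$2\times2$ blocks, which are real antisymmetric in the first case and
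have norm $\kappa_{0}$ in the second. Hence
$(\ln|y|)'\leq\kappa_{0}+o(1)$.

Every solution and its derivative are therefore $O(e^{\kappa r})$,
uniformly in $t$, whatever the initial data. The same holds for $\xi_{j}$
and $\zeta_{j}$. Since $\kappa_{0}<\kappa$, these bounds survive a small
complex change of $E$.

Define $P_{j}=u_{j}\zeta_{j}'-u_{j}'\zeta_{j}$ and
$Q_{j}=\xi_{j}u_{j}'-\xi_{j}'u_{j}$. Then
\begin{equation}
u_{j}=P_{j}\xi_{j}+Q_{j}\zeta_{j},\qquad
P_{j}'=-\zeta_{j}J_{j},\qquad Q_{j}'=\xi_{j}J_{j}.
\end{equation}
By Eq.~(\ref{decay}) both derivatives are $O(e^{(2\kappa-\mu)r})$. Thus
$P_{j}$ and $Q_{j}$ converge uniformly, and their limits $p_{j}$ and
$q_{j}$ are analytic in $t$ and $E$. This proves Eq.~(\ref{pq}), and
Eq.~(\ref{asy}) with an error $O(e^{(3\kappa-\mu)r})$.

For two solutions $u$ and $\tilde{u}$, the symmetry of $V$ makes the
Wronskian constant. Its limit at infinity gives
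\begin{equation}
u\cdot\tilde{u}'-u'\cdot\tilde{u}
=\sum_{j}(p_{j}\tilde{q}_{j}-q_{j}\tilde{p}_{j}).\label{wr}
\end{equation}
The left side is a nondegenerate form. So the linear map from $(u,u')$ at
any radius to $(p,q)\in\mathbb{R}^{2n}$ is invertible.

Finally, for $t_{i}>0$ the energy lies below the continuum of closed
channel $i$. The decaying solution is then unique up to a factor, and its
logarithmic derivative at $r_{0}$ is meromorphic in $t_{i}$
\cite{teschl}. Hence $\theta_{i}$ is analytic. Green's identity for two
values $s$ and $s'$ of $t_{i}$ reads
\begin{equation}
\sin[\theta_{i}(s')-\theta_{i}(s)]
=(s'-s)\int_{r_{0}}^{\infty}\chi_{i}(r;s)\chi_{i}(r;s')\,dr.
\end{equation}
The limit $s'\rightarrow s$ gives Eq.~(\ref{theta}).

\section{Narrow resonances}

Here we prove Theorem 1(b) and the last statement of Theorem 4(a). We use
$v_{i}=\lambda u_{i}$ in place of the closed components. The open-channel
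equations then contain neither $\lambda$ nor $\lambda'$, while the source
in closed channel $i$ is
\begin{equation}
J_{i}=\lambda^{2}\sum_{l\ {\rm open}}V_{il}u_{l}
+\lambda'\sum_{i'\neq i}V_{ii'}v_{i'}.
\end{equation}
The construction of $p$ and $q$ does not use the symmetry of $V$. It
applies to this system, and gives coefficients analytic in
$(t,\lambda^{2},\lambda')$.

At $\lambda=\lambda'=0$ we have $p_{i}=0$ and $q_{i}=c_{i}$, so
$(Fc)_{i}=-c_{i}\sin\theta_{i}(t_{i})$. At $t_{i}=b_{i}$ every solution
has $v_{i}=c_{i}\zeta_{i}\propto\phi_{i}$, and its open part obeys
Eq.~(\ref{open}). If it has no OC waves, it is a multiple of
$(\Gamma,x)$, because ${\cal G}_{\rm out}$ is invertible. Thus $\ker A$
is one-dimensional. It is spanned by a real vector $c^{0}$ whose closed
components are all nonzero.

We fix one closed component of $c$, and regard $Ac=0$ and $Fc=0$ as
equations for $t$ and the other components. At $c=c^{0}$, $t=b$ the
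Jacobian is block triangular, since $\partial(Fc)/\partial c=0$. One
diagonal block is $A$ restricted to a complement of its kernel. The other
is ${\rm diag}(-c_{i}^{0}\theta_{i}'\cos\theta_{i})$. Both are
invertible. The implicit function theorem gives a real solution analytic
in $(\lambda^{2},\lambda')$, and $Bc\neq0$ by continuity.

To find the first order, write $(Fc)_{i}=0$ as
$q_{i}\tan\theta_{i}=p_{i}$. We use Eq.~(\ref{pq}), together with
$\theta_{i}'(b_{i})=\|\zeta_{i}\|^{2}$ and
$\phi_{i}=\zeta_{i}/\|\zeta_{i}\|$. This gives
\begin{equation}
t_{i}-b_{i}=-\frac{\lambda^{2}\langle w_{i}|\Gamma\rangle
+\lambda'(Ux)_{i}}{x_{i}}+O((\lambda^{2}+|\lambda'|)^{2}).
\end{equation}
The left side is $\epsilon_{i}-E$. The scaling replaces $w_{i}$, $U$ and
$x$ by $\lambda w_{i}$, $\lambda'U$ and $x/\lambda$, and leaves $\Gamma$
unchanged. So this is Eq.~(\ref{eps}) for the scaled couplings.

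For Theorem 4(a) we append to $A$ the row that imposes
$u_{\alpha}\propto r-a$ at infinity. The enlarged matrix has a
one-dimensional kernel because ${\cal G}$ is invertible, and the rest of
the proof is the same.

\section{The number of exceptional cells}

\textbf{Lemma}: Let $g(t;e)$ be real analytic near
$[0,t_{*}]^{M}\times\{|e|=1\}$. There is a constant $C$ such that, for
every $e$ with $g(\cdot\,;e)\not\equiv0$ and every grid in
$[0,t_{*}]^{M}$ with $m+1\geq2$ values of each coordinate, the zero set
$Z$ of $g(\cdot\,;e)$ meets at most $Cm^{M-1}$ cells.

\textit{Proof}: A \emph{slice} is a subset of the cube obtained by fixing
some of the coordinates, possibly none. We use Gabrielov's finiteness
theorem \cite{bm}: the fibers of an analytic map on a compact
semianalytic set have a uniformly bounded number of connected components.
Apply it to the set $\{(t,e):g=0\}$, projected on $e$ and the fixed
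coordinates. It gives a number $C_{0}$, independent of $e$, such that the
intersection of $Z$ with any slice has at most $C_{0}$ components.

We first count grid vertices. We claim that a $d$-dimensional slice on
which $g\not\equiv0$ contains at most $dC_{0}(m+1)^{d-1}$ vertices in
$Z$. For $d=0$ this is clear. For $d\geq1$, choose a free coordinate and
a line along it on which $g\not\equiv0$. On this line $g$ has isolated
zeros, and hence at most $C_{0}$ of them. Fixing this coordinate at its
grid values gives $m+1$ smaller slices, and $g$ vanishes identically on
at most $C_{0}$ of these. They contain at most $C_{0}(m+1)^{d-1}$
vertices. By induction, each of the others contains at most
$(d-1)C_{0}(m+1)^{d-2}$ vertices in $Z$. The claim follows.

Now take a cell that meets $Z$ but has no vertex in $Z$. Among its faces,
including the cell itself, choose one of least dimension that meets $Z$.
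Then $Z$ avoids the boundary of this face. The interior of the face
therefore contains a whole component of the intersection of $Z$ with the
slice spanned by the face. Each slice has at most $C_{0}$ such faces, and
the grid defines at most $2^{M}(m+1)^{M-1}$ slices of positive dimension.

Every face or vertex belongs to at most $2^{M}$ cells. So $Z$ meets at
most $2^{M}(2^{M}+M)C_{0}(m+1)^{M-1}$ cells. $\square$

\section{Proof of Theorem 3}

The conditions (\ref{cond}) concern only the behavior at infinity. We may
therefore keep $\xi_{j}$, $\zeta_{j}$ and $\theta_{i}$ fixed as
$\delta V$ varies. Then $(p,q)$ is a smooth function of
$(\delta V,t,c)$.

We first show that, for $c\neq0$, its derivative with respect to
$\delta V$ is onto $\mathbb{R}^{2n}$. Choose a closed interval
$I\subset(r_{0},r_{1})$ on which the vector $u(r)$ does not vanish. Let
$\omega$ be a smooth function equal to $0$ on the left of $I$ and to $1$
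on its right. Let $v$ be any solution of the differential equation, with
no condition at $r_{0}$. Put $z=\omega''v+2\omega'v'$, and define
\begin{equation}
\dot{V}=\frac{zu^{T}+uz^{T}}{|u|^{2}}-\frac{(z\cdot u)\,uu^{T}}{|u|^{4}}
\end{equation}
on $I$, with $\dot{V}=0$ elsewhere. This matrix is continuous and
symmetric, and $\dot{V}u=z$. The first-order change of $u$ in the
direction $\dot{V}$ is therefore $\omega v$. Its data at $r_{1}$ are
arbitrary, and by Eq.~(\ref{wr}) so is the change of $(p,q)$.

We now use the transversality density theorem \cite{ar} in the following
form. Let $X$ be a finite-dimensional manifold, and let $\Phi$ be a
smooth map from the product of a separable Banach space and $X$ to
$\mathbb{R}^{d}$, with surjective derivative. Then $0$ is a regular value
of $\Phi(\delta V,\cdot)$ for a residual set of $\delta V$. For these
$\delta V$ there are no zeros if $\dim X<d$, and the zeros are isolated
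if $\dim X=d$. Each map below consists of independent linear combinations
of $p$ and $q$, so its derivative is surjective.

Let $X$ be the set of $(t,c)$ with $0<t_{i}<\kappa_{0}^{2}$ and $|c|=1$,
so that $\dim X=2M+N$. For $\Phi=(Ac,Fc)$ we have $d=2N+M$. This gives
(a) and the countability in (b). A bound state is a zero of
$\Phi=(Ac,Bc,Fc)$, for which $d=2N+M+2$. This exceeds $\dim X$ when
$M\leq N+1$, which gives (d).

Finally, fix $t$ and let $X$ be the sphere $|c|=1$, of dimension $N+M$.
For $\Phi=(Ac,Bc)$ we have $d=2N+2>\dim X$ when $M\leq N+1$. Thus the
stacked matrix in Eq.~(\ref{rho}) generically has full column rank $n$,
and this property is open. Since ${\rm rank}\,A\leq2N$, we obtain
$\rho\geq n-2N=M-N+1$. This completes (b) and (c). $\square$

\section{Proof of Eq.~(\ref{rate})}

We first show that $F$ has rank $M$ at $k=0$. On $\ker F$ the map
$c\mapsto(Ac,Bc)$ is injective, since there is no bound state. For two
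vectors in $\ker F$, the left side of Eq.~(\ref{wr}) vanishes at $r_{0}$,
and the closed-channel terms on the right vanish too. The image of
$\ker F$ is therefore an isotropic subspace of the symplectic space
$\mathbb{R}^{2N+2}$. It follows that $\dim\ker F\leq N+1=n-M$.

The lossless solution thus extends to a real family $c(E)$, analytic near
$E_{\alpha}$, with $Fc=0$. Since $Ac=0$ at $k=0$, we have $Ac=O(k^{2})$.
The OCs are away from their thresholds. Their incoming and outgoing
flux-normalized amplitudes, $I_{\beta}$ and $O_{\beta}$, are therefore
$O(k^{2})$.

In the IC we write
\begin{equation}
u_{\alpha}\simeq\nu_{1}(k)\frac{\sin kr}{k}+\nu_{2}(k)\cos kr.
\end{equation}
The uncoupled solutions with these two asymptotic forms obey Volterra
equations with kernel $V_{\alpha\alpha}(r')\sin[k(r'-r)]/k$. Because
$\int r^{2}|V_{\alpha\alpha}|dr<\infty$, they and their derivatives
converge at fixed $r$ as $k\rightarrow0$, by dominated convergence. Hence
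$\nu_{1,2}(k)$ tend to the numbers $\nu_{1,2}$ of Eq.~(\ref{nu}), which
are not both zero. The incoming flux is
$|I_{\alpha}|^{2}\propto[\nu_{1}(k)^{2}+k^{2}\nu_{2}(k)^{2}]/k$.

By the definition and unitarity of $S$,
\begin{equation}
S_{\beta\alpha}I_{\alpha}
=O_{\beta}-\sum_{\beta'}S_{\beta\beta'}I_{\beta'}=O(k^{2}).
\end{equation}
For small $k$ we thus have
\begin{equation}
\frac{1}{k}\sum_{\beta}|S_{\beta\alpha}|^{2}
\leq\frac{{\rm const}\times k^{4}}{\nu_{1}(k)^{2}+k^{2}\nu_{2}(k)^{2}}.
\end{equation}
For finite $a$ we have $\nu_{1}\neq0$, and for $a=\infty$ we have
$\nu_{2}\neq0$. This gives Eq.~(\ref{rate}).

\begin{thebibliography}{99}

\bibitem{fano} U. Fano, Phys. Rev. \textbf{124}, 1866 (1961).

\bibitem{hutson} J. M. Hutson, M. Beyene, and M. L.
Gonz\'alez-Mart\'inez, Phys. Rev. Lett. \textbf{103}, 163201 (2009).

\bibitem{jie} J. Jie, Y. Zhang, and P. Zhang, Phys. Rev. A \textbf{93},
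022705 (2016); arXiv:1509.07439.

\bibitem{er} L. Lafforgue, N. P. Mehta, J. J. A. Houwman, F. Claude,
S. T. Rittenhouse, F. Ferlaino, and M. J. Mark, arXiv:2512.17556.

\bibitem{floquet} A. Guthmann, F. Lang, L. M. Kienesberger, S. Barbosa,
and A. Widera, arXiv:2503.05454.

\bibitem{fw} H. Friedrich and D. Wintgen, Phys. Rev. A \textbf{32}, 3231
(1985).

\bibitem{bic} A. Guthmann, L. M. Kienesberger, F. Lang, E. Lippi, and
A. Widera, arXiv:2602.07809.

\bibitem{mwit} T. Wang, Y. Liu, W. Chen, Z. Zhang, and J. Hu,
arXiv:2607.03820.

\bibitem{fc} U. Fano and J. W. Cooper, Phys. Rev. \textbf{137}, A1364
(1965).

\bibitem{stone} A. H. Alhulaymi \emph{et al.}, \emph{Coherent control of
wave scattering via minimal-parameter tuning of complex spectra},
arXiv:2510.13035, Sec.~III\,A.

\bibitem{cp} L. Chesnel and V. Pagneux, \emph{From zero transmission to
trapped modes in waveguides}, arXiv:1812.04964.

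\bibitem{hm} R. F. Harrington and J. R. Mautz, IEEE Trans. Antennas
Propag. \textbf{20}, 446 (1972); J. R. Mautz and R. F. Harrington,
\emph{ibid.} \textbf{21}, 188 (1973).

\bibitem{seaton} M. J. Seaton, Rep. Prog. Phys. \textbf{46}, 167 (1983).

\bibitem{cnp} L. Chesnel, S. A. Nazarov, and V. Pagneux,
\emph{Invisibility and perfect reflectivity in waveguides with finite
length branches}, arXiv:1702.05007.

\bibitem{miranda} W. Kulpa, Am. Math. Monthly \textbf{104}, 545 (1997).

\bibitem{mw} D. J. Papoular, G. V. Shlyapnikov, and J. Dalibard, Phys.
Rev. A \textbf{81}, 041603(R) (2010).

\bibitem{teschl} G. Teschl, \emph{Mathematical Methods in Quantum
Mechanics} (American Mathematical Society, Providence, 2009), Chap.~9.

\bibitem{bm} A. M. Gabrielov, Funct. Anal. Appl. \textbf{2}, 282 (1968);
E. Bierstone and P. D. Milman, Publ. Math. IH\'ES \textbf{67}, 5 (1988),
Sec.~3.

\bibitem{ar} R. Abraham and J. Robbin, \emph{Transversal Mappings and
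Flows} (Benjamin, New York, 1967), Sec.~19.

\end{thebibliography}

\end{document}
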